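\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\rD}{\mathsf D}
\newcommand{\rS}{\mathsf S}
\newcommand{\rH}{\mathrm H}
\newcommand{\rK}{\mathrm K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
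\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\lra}{\longrightarrow}

\title[Noncommutative projective spaces]{Equivariant birational types and noncommutative projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the equivariant birational types of threefolds that occur in noncommutative projective three-spaces. In particular, the noncommutative analogs of Orlov's rationality conjecture, and of its recently proposed replacements, fail in dimension three.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X$ be a smooth projective complex variety on which a finite group $G$ acts generically freely. Orlov conjectured that a full exceptional sequence in $\rD^b(X)$ forces $X$ to be rational. B\"ohning, von Bothmer, and Tschinkel disproved the equivariant analog: the quintic Del Pezzo threefold has a full $\fA_5$-linearized exceptional sequence, but is not $\fA_5$-linearizable \cite{BBT}. The conjecture itself fails in dimension $\ge 4$, by recent work of Lin, Zhang, and Zhang \cite{LZZ}. Their paper leaves the following questions about a variety $X$ with a full exceptional sequence:
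\begin{itemize}
\item Is $X$ rational if it is a threefold?
\item Is $X$ rational if it is Fano, or if the sequence consists of line bundles \cite[Conjecture 1.9, Question 1.12]{LZZ}?
\item Is $X$ always rationally connected \cite[Conjecture 1.10]{LZZ}?
\end{itemize}
There are positive results for surfaces \cite{BS,LZ1,LZ2}. In any dimension, a full {\em cyclic strong} exceptional sequence implies rational connectedness \cite[Theorem B.1]{LZZ}.

These questions have a categorical form: does a full exceptional sequence in a category constrain the birational type of a variety parametrizing its point objects? In this note, we answer this in dimension three.

We work with {\em noncommutative projective three-spaces} $\bP$ with a linear action of $G$, defined in Section~\ref{sect:derived}. They arise from Koszul Artin--Schelter regular algebras of global dimension four. The category $\rD^b(\bP)$ has a full, cyclic strong, $G$-linearized exceptional sequence
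$$
(\cO,\cO(1),\cO(2),\cO(3)),
$$
and its Serre functor $\rS$ takes $\cO(i)$ to $\cO(i-4)[3]$. Thus $\bP$ satisfies the analogs of all the hypotheses above at once.

If a smooth affine threefold $U$ is a {\em component} of $\bP$, then its points $p$ give objects $\cO_p\in \rD^b(\bP)$ with
\begin{equation}
\label{eqn:points}
\RHom(\cO(i),\cO_p)=\bC,\quad \Ext^*(\cO_p,\cO_p)=\wedge^*(T_pU),\quad \rS(\cO_p)\simeq\cO_p[3],
\end{equation}
and a general pair of these objects is orthogonal. If $U$ is an {\em open subset} of $\bP$ then, in addition, all pairs are orthogonal, and the derived category of $U$ is a localization of that of $\bP$.

\begin{theo*}
Let $X$ be a smooth projective $G$-threefold.
\begin{enumerate}
\item $X$ is $G$-birational to a component of a noncommutative projective three-space with a linear action of $G$.
\item $X$ is $G$-birational to an open subset of such a space if and only if it has a hermitian decomposition of the diagonal.
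\item Such a decomposition exists in each of the following cases:
\begin{itemize}
\item $X=S\times\bP^1$, where $S$ is any $G$-surface, and a Sylow $2$-subgroup of $G$ is trivial or acts linearizably on $S$;
\item $X$ has an equivariant decomposition of the diagonal in $\rK$-theory, and $\omega_X$ has an equivariant square root.
\end{itemize}
\end{enumerate}
\end{theo*}

The condition in (2) is a commutative birational invariant. It asks for a self-dual free resolution of the diagonal of a dense open subset of $X$, see Definition~\ref{defi:herm}. By (3), it holds for every ruled threefold, rationally connected or not, for some smooth cubic threefolds, and for the $\fA_5$-action in \cite{BBT}.

We do not settle any of the three questions for commutative varieties. Our algebras have exponential growth, and $\bP$ has many objects unrelated to $U$. The theorem says what a positive answer would have to use: the exceptional sequence, the properties \eqref{eqn:points}, and the orthogonality of points on a dense open subset do not suffice. This is a feature of dimension three, since the analogous components of noncommutative planes are linearizable (Remark~\ref{rema:planes}).

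The closest earlier result is due to Efimov \cite{Ef}. Under a $\rK$-theoretic condition on the diagonal, he constructs categorical compactifications with full exceptional sequences, but without control over the Serre functor. We obtain this control from potentials, in the sense of Ginzburg \cite{Gi}. The role of exact volume forms in the existence of potentials was discovered by Van den Bergh \cite{VdB} and Davison \cite{Da}, and the case of ruled threefolds is suggested by Keller's Calabi--Yau completions \cite{Ke}. Self-dual resolutions in codimension three, without an involution, are studied in \cite{EPW}.

In Section~\ref{sect:equi}, we introduce hermitian decompositions. In Section~\ref{sect:derived}, we describe the categories $\rD^b(\bP)$. In Section~\ref{sect:pot}, we construct potentials and prove parts (1) and (2). Part (3) and examples are in Section~\ref{sect:three}.

\section{Equivariant geometry}
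\label{sect:equi}

\subsection*{Terminology}
We work over $\bC$. A $G$-variety is irreducible, with a generically free action. A {\em chart} of a smooth $G$-variety is a dense $G$-stable affine open subset $U=\operatorname{Spec}(A)$ such that $G$ acts freely on $U$ and
$$
A\otimes V\simeq A^{\dim(V)},
$$
equivariantly, for every representation $V$ of $G$. Charts exist by Hilbert's Theorem 90, and dense $G$-stable affine open subsets of charts are charts.

Put $A^e:=A\otimes A$. Let $\sigma$ be the involution exchanging the factors, and $J\subset A^e$ the ideal of the diagonal $\Delta$. Unless stated otherwise, $A^e$-modules are finitely generated and $G$-equivariant, i.e., they are modules on the affine variety $(U\times U)/G$. We call a module {\em free} if it is isomorphic to $(A^e)^n$. On a chart, all modules $A\otimes V\otimes A$ are free.

For a module $P$, put $\bar P:=\sigma^*P$, with the semilinear bijection $p\mapsto\bar p$, and $P^\vee:=\Hom(\bar P,A^e)$. When $P$ is projective, a tensor $h\in P\otimes_{A^e}\bar P$ is a map $P^\vee\to P$. It is
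\begin{itemize}
\item {\em hermitian} if it is $G$-invariant and fixed by $p\otimes\bar q\mapsto q\otimes\bar p$,
\item {\em unimodular} if $P^\vee\to P$ is an isomorphism.
\end{itemize}
For example, $P\oplus P^\vee$ carries the hyperbolic unimodular hermitian tensor.

\subsection*{Presentations of the diagonal}
In the rest of this section, $X$ is a smooth projective $G$-threefold and $U$ is a chart.

\begin{defi}
\label{defi:herm}
A {\em hermitian presentation} on $U$ consists of a projective module $P$, a surjection $d\colon P\to J$, and a hermitian tensor $h$ on $P$ with $d\circ h=0$. It gives a complex
$$
C(P,d,h):=\bigl(A^e\stackrel{d^\vee}{\lra}P^\vee\stackrel{h}{\lra}P\stackrel{d}{\lra}A^e\bigr),
$$
augmented to $A$. The presentation is {\em exact} if this complex is a resolution of $A$, and {\em locally exact} if this holds on a neighborhood of $\Delta$.

We say that $X$ has a {\em hermitian decomposition of the diagonal} if some chart has an exact hermitian presentation with $P$ free.
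\end{defi}

Presentations restrict to smaller charts, so this is a $G$-birational invariant. A {\em stabilization} of $(P,d,h)$ is a presentation
$$
(P\oplus H,(d,0),h+h_H),
$$
with $h_H$ a unimodular hermitian tensor on a projective module $H$. Stabilization changes the complex by a contractible summand. In particular, it suffices to have $P$ stably free in the definition.

\begin{rema}
A hermitian decomposition gives $[\cO_\Delta]=0$ in $\rK_0(U\times U)$. Taking the third Chern class, we find that $2\Delta$ is rationally equivalent to a cycle supported on $D\times X\cup X\times D$, for a divisor $D$. Such cycles act by zero on $\rH^{3,0}(X)$. Thus threefolds with $h^{3,0}\neq0$ have no hermitian decomposition.
\end{rema}

\begin{prop}
\label{prop:local}
Every $G$-threefold has a chart with a locally exact hermitian presentation in which $P$ is free.
\end{prop}

\begin{proof}
Shrinking $U$, choose $x_1,x_2,x_3\in A^G$ defining an \'etale map to $\bA^3$. Put $\xi_i:=x_i\otimes1-1\otimes x_i$, and extend these to $G$-invariant generators $\xi_1,\dots,\xi_n$ of $J$. Let $P$ be free with basis $e_1,\dots,e_n$, and put $d(e_i):=\xi_i$.

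The support of $J/(\xi_1,\xi_2,\xi_3)$ is disjoint from $\Delta$, so this module is killed by some invariant $g\equiv1\bmod J$. Hence there are invariant elements
$$
m_j=ge_j-\sum_{i\le3}a_{ji}e_i\in\ker(d),\qquad j=4,\dots,n.
$$
Since $\sigma(\xi_k)=-\xi_k$ for $k\le3$, the tensor
$$
h:=\sum_{i,j,k\le3}\epsilon_{ijk}\,\xi_k\,e_i\otimes\bar e_j+\sum_{j\ge4}m_j\otimes\bar m_j
$$
is hermitian, where $\epsilon_{ijk}$ is the alternating symbol. Clearly, $d\circ h=0$. Where $g\,\sigma(g)$ is invertible, $e_1,e_2,e_3,m_4,\dots,m_n$ is a basis, and $C(P,d,h)$ is a stabilization of the Koszul resolution on $\xi_1,\xi_2,\xi_3$.
\end{proof}

\subsection*{Volume forms}
Here we ignore the $G$-action. Given a surjection $d\colon P\to J$ from a projective module, put $M:=\ker(d)$ and
$$
Z:=\{h\in P\otimes\bar P\mid (d\otimes1)h=0,\ (1\otimes\bar d)h=0\}.
$$
The tensor of a hermitian presentation lies in $Z$.

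\begin{lemm}
\label{lemm:volume}
There is an exact sequence of $A^e$-modules
$$
M\otimes\bar M\lra Z\stackrel{c}{\lra}\Omega^3_A\lra0,
$$
functorial in $(A,P,d)$.
\end{lemm}

\begin{proof}
Since $\bar P$ is flat, $Z=\ker(M\otimes\bar P\to M)$. The cokernel of $M\otimes\bar M\to M\otimes\bar P$ is $M\otimes J$. Hence the cokernel of $M\otimes\bar M\to Z$ is
$$
\ker(M\otimes J\to M)=\Tor_1^{A^e}(M,A)=\Tor_3^{A^e}(A,A).
$$
This is $\Omega^3_A$, by the Hochschild--Kostant--Rosenberg theorem. All these identifications are functorial.
\end{proof}

\section{Derived categories}
\label{sect:derived}

\subsection*{Terminology}
Let $V$ be a representation of $G$, with basis $x_1,\dots,x_n$, and $T(V)$ its tensor algebra. A {\em potential} is a linear combination $W$ of cyclic words in the $x_i$. For a word $w$, put
$$
\partial_i(w):=\sum_{w=ux_iu'}u'u,\qquad D(w):=\sum_i\sum_{w=ux_iu'}u\otimes x_i\otimes u'.
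$$
Every potential satisfies
\begin{equation}
\label{eqn:necklace}
\sum_i[x_i,\partial_iW]=0.
\end{equation}
The {\em Jacobi algebra} is $B:=T(V)/(\partial_1W,\dots,\partial_nW)$. It has a standard self-dual complex of bimodules \cite{Gi},
\begin{equation}
\label{eqn:bimod}
B\otimes B\lra B\otimes V^*\otimes B\lra B\otimes V\otimes B\lra B\otimes B,
\end{equation}
augmented to $B$, with differentials
$$
1\otimes1\mapsto\sum_i(x_i\otimes x_i^*\otimes1-1\otimes x_i^*\otimes x_i),
$$
$$
x_i^*\mapsto D(\partial_iW),\qquad x_i\mapsto x_i\otimes1-1\otimes x_i.
$$

\subsection*{Noncommutative projective spaces}

\begin{defi}
Let $W=W_3+W_2+W_1$ be a $G$-invariant potential, with $W_j$ homogeneous of degree $j$, and let $E$ be the Jacobi algebra of $W_3$. We call $W$ {\em regular} if the complex of graded right modules
\begin{equation}
\label{eqn:koszul}
0\to E(-3)\to V^*\otimes E(-2)\to V\otimes E(-1)\to E\to\bC\to0,
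\end{equation}
obtained from the complex \eqref{eqn:bimod} of $W_3$ by applying $\bC\otimes_E-$, is exact.
\end{defi}

We recall the consequences of regularity, following \cite{BT}. The algebra $E$ is Koszul, and its relations have a single linear syzygy, namely \eqref{eqn:necklace} for $W_3$. This syzygy lifts to $W$. By the Poincar\'e--Birkhoff--Witt theorem for Koszul algebras \cite{BG}, we have $\operatorname{gr}(B)=E$ for the filtration by degree. By the graded Nakayama lemma, \eqref{eqn:bimod} is a resolution for $E$. Hence it is a resolution for $B$.

Let $R$ be the Rees algebra of $B$. It has a central nonzero divisor $z$ of degree one, with
$$
R/(z)=E,\qquad R[z^{-1}]=B[z^{\pm1}].
$$
Thus $R$ is Koszul and Artin--Schelter regular of dimension four: the module $\bC$ has a linear free resolution with extreme terms $R(-4)$ and $R$, and $\RHom_R(\bC,R)=\bC(4)[-4]$.

\begin{defi}
The {\em noncommutative projective three-space} $\bP$ of a regular potential is given by the Verdier quotient
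$$
\rD^b(\bP):=\mathrm{Perf}(\mathrm{gr}\,R)/\cT,
$$
where $\cT$ consists of the complexes with finite-dimensional cohomology. We write $\cO(i)$ for the image of $R(i)$.
\end{defi}

The group $G$ acts linearly on $R_1=V\oplus\bC z$, and the objects $\cO(i)$ are $G$-linearized. The potential $x_1[x_2,x_3]$ gives the usual $\bP^3$.

A character $p\colon B\to\bC$ defines a $B$-module $\bC_p$. It also defines a graded $R$-module $\bC[z]$, on which $x\in V$ acts by $p(x)z$. We denote the image of this module in $\rD^b(\bP)$ by $\cO_p$. The first part of the next proposition is well known, see \cite{BP,Or,MM}. We include a proof because $R$ need not be noetherian.

\begin{prop}
\label{prop:beilinson}
Let $\bP$ be a noncommutative projective three-space.
\begin{enumerate}
\item Any four consecutive objects $\cO(i)$ form a full strong exceptional sequence, and $\rS(\cO(i))\simeq\cO(i-4)[3]$.
\item For all characters $p,q$ of $B$, we have $\RHom(\cO(i),\cO_p)=\bC$,
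$$
\RHom(\cO_p,\cO_q)=\RHom_B(\bC_p,\bC_q),\qquad\rS(\cO_p)\simeq\cO_p[3].
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cW$ be generated by $R(-3),\dots,R$. Let $\cT^+,\cT^-\subset\cT$ be generated by the modules in degrees $\ge0$, respectively, $<0$. Every object of $\cT$ is an extension of an object of $\cT^-$ by an object of $\cT^+$. We have
$$
\Hom(\cT^+,\cW)=\Hom(\cT^+,\cT^-)=\Hom(\cW,\cT^-)=0,
$$
where the first vanishing follows from $\RHom_R(\bC,R)=\bC(4)[-4]$. Dividing first by $\cT^+$ and then by $\cT^-$, we see that $\cW\to\rD^b(\bP)$ is fully faithful. The resolution of $\bC$ shows that its image contains all $\cO(i)$. Thus $\rD^b(\bP)$ is the derived category of the directed algebra $\Lambda=\operatorname{End}(R(-3)\oplus\dots\oplus R)$. Twisting gives the first claim.

The same resolution gives a map $\cO\to\cO(-4)[3]$ with cone in $\langle\cO(-3),\cO(-2),\cO(-1)\rangle$. Therefore $\cO(-4)[3]$ is the simple $\Lambda$-module at the vertex $\cO$. By Serre duality, so is $\rS(\cO)$.

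Applying $\bC_p\otimes_B-$ to \eqref{eqn:bimod} and homogenizing, we obtain
$$
0\to R(-3)\to V^*\otimes R(-2)\to V\otimes R(-1)\to R\to\bC[z]\to0.
$$
This is exact, since modulo $z$ it becomes \eqref{eqn:koszul}. Hence $\bC[z]\in\cW$, and the resolution computes $\RHom(\cO_p,\cO_q)$ as stated. We also have $\RHom(\cO,\cO_p)=\bC$ and $\cO_p(1)\simeq\cO_p$.

By the self-duality of \eqref{eqn:bimod}, the complex $\RHom_R(\bC[z],R)$ is the left module $\bC[z](3)[-3]$ attached to the same character. It follows that $\rS(\cO_p)[-3]$ is the $\Lambda$-module with $\bC$ at each vertex, on which $z$ acts by $1$ and $x\in V$ by $p(x)$. This module is $\cO_p$.
\end{proof}

\subsection*{Components and open subsets}

\begin{defi}
Let $U=\operatorname{Spec}(A)$ be a smooth affine $G$-threefold, with an equivariant surjection $B\to A$. Consider the map of complexes of $A^e$-modules
\begin{equation}
\label{eqn:epi}
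A\otimes^{\mathbf L}_BA\lra A.
\end{equation}
We call $U$ an {\em open subset} of $\bP$ if \eqref{eqn:epi} is a quasi-isomorphism, and a {\em component} of $\bP$ if this holds on a neighborhood of $\Delta$.
\end{defi}

The natural map
$$
\RHom_A(\bC_p,\bC_q)\to\RHom_B(\bC_p,\bC_q)=\RHom_A(\bC_p\otimes_B^{\mathbf L}A,\bC_q)
$$
is an isomorphism whenever \eqref{eqn:epi} is one near $(p,q)$. By Proposition~\ref{prop:beilinson}, the points of a component therefore satisfy \eqref{eqn:points}, and general pairs are orthogonal. Comparing tangent spaces, we see that $U$ is a connected component of the scheme of characters of $B$.

For an open subset, restriction of scalars $\rD(A)\to\rD(B)$ is fully faithful. Inverting $z$ is a flat localization that kills $\cT$. Thus we have a $G$-functor
$$
\rD^b(\bP)\to\rD^b(U),\qquad\cO(i)\mapsto\cO_U,
$$
whose extension to unbounded categories has a fully faithful right adjoint, as for an open embedding of varieties.

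\begin{rema}
\label{rema:planes}
For noncommutative planes one takes $\operatorname{gr}(B)$ to be quadratic and regular of dimension two. The resolution \eqref{eqn:bimod} is then replaced by one with terms of ranks $1,\dim(V),1$. If a surface $U$ is a component, then $0=\chi(\bC_p,\bC_p)=2-\dim(V)$. Hence $U=V^*$, and the action is linear.
\end{rema}

\section{Potentials}
\label{sect:pot}

\subsection*{Hessians}
Let $\pi\colon T(V)\to A$ be a homomorphism to a commutative algebra, with kernel $I$. Put $P_V:=A\otimes V\otimes A$ and
$$
d_\pi(x):=\pi(x)\otimes1-1\otimes\pi(x),\qquad x\in V.
$$
We now regard $D$ as a derivation $T(V)\to P_V$. When $\pi$ is surjective, $d_\pi$ maps onto $J$, and the conormal sequence for associative algebras \cite[\S2]{CQ} gives
\begin{equation}
\label{eqn:conormal}
D(I)=\ker(d_\pi).
\end{equation}

We call a potential $W$ {\em critical} if all $\partial_iW$ lie in $I$, and put
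$$
\Hess(W):=\sum_iD(\partial_iW)\otimes\bar x_i\in P_V\otimes\bar P_V.
$$
This is a sum over ordered pairs of letters in the cyclic words of $W$, so it is fixed by $p\otimes\bar q\mapsto q\otimes\bar p$. Suppose that $\pi$ is surjective and equivariant, and that $W$ is critical and invariant. Then $(P_V,d_\pi,\Hess(W))$ is a hermitian presentation. If $W$ is also regular, then \eqref{eqn:bimod} yields
\begin{equation}
\label{eqn:hess}
A\otimes_B^{\mathbf L}A\simeq C(P_V,d_\pi,\Hess(W)).
\end{equation}

We use two rules, both obtained by recording where the two marked letters lie.
\begin{itemize}
\item For $r,r'\in I$, the potential $rr'$ is critical, and
\begin{equation}
\label{eqn:product}
\Hess(rr')=Dr\otimes\overline{Dr'}+Dr'\otimes\overline{Dr}.
\end{equation}
\item Let $\varphi\colon T(V')\to T(V)$ be a homomorphism, and let $W'$ be critical for $\pi\circ\varphi$. Then $\varphi(W')$ is critical for $\pi$, and $\Hess(\varphi(W'))$ is the image of $\Hess(W')$ under the Jacobian $P_{V'}\to P_V$, $x\mapsto D(\varphi(x))$.
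\end{itemize}
In the second rule, the terms in which both marked letters come from the same letter of $W'$ are multiplied by a first derivative of $W'$, and therefore vanish. In particular, an equivariant automorphism of $T(V)$, applied to both $W$ and $\pi$, does not change the presentation up to isomorphism.

\subsection*{Realization}

\begin{theo}
\label{theo:real}
Let $(P,d,h)$ be a hermitian presentation on a chart $U$, with $P$ free. After shrinking $U$, there exist a regular potential and an equivariant surjection $B\to A$ from its Jacobi algebra such that
$$
A\otimes_B^{\mathbf L}A\simeq C(P,d,h),
$$
compatibly with the augmentations to $A$.
\end{theo}

\begin{proof}
Each step below preserves the augmented complex, up to isomorphism and contractible summands.

\medskip
\noindent
\textbf{Step 1.} We make the form $c(h)$ exact. The map
$$
A^G\to\rH^3_{\mathrm{dR}}(U),\qquad f\mapsto[f^2c(h)],
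$$
is homogeneous quadratic, from an infinite-dimensional space to a finite-dimensional one. Hence it has a zero $f\neq0$. We invert $f$ and replace $h$ by $(f\otimes f)h$, which multiplies $c(h)$ by $f^2$. By Lemma~\ref{lemm:volume}, subsequent stabilizations do not change $c(h)$.

\medskip
\noindent
\textbf{Step 2.} We choose generators. Let $V_0\subset A$ be a finite-dimensional subrepresentation generating $A$, and $d_0\colon P_0:=P_{V_0}\to J$ the associated surjection. By projectivity, each of $d$ and $d_0$ factors through the other. Hence
\begin{equation}
\label{eqn:schanuel}
(P\oplus P_0,(d,0))\simeq(P\oplus P_0,(d,d_0))\simeq(P\oplus P_0,(0,d_0)).
\end{equation}
Stabilize by the hyperbolic tensor on $P_0\oplus P_0^\vee$, and also by $A^e$ if the rank of $P$ is odd. The result has the form $(P_0\oplus P',(d_0,0))$, with $P'$ free of rank $\dim(V_0)+2l$. Since $U$ is a chart, $P'\simeq A\otimes(V_0^*\oplus\bC^{2l})\otimes A$.

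We may thus assume that $(P,d)=(P_V,d_\pi)$, where
$$
V=L\oplus L^*,\qquad L=V_0\oplus\bC^l,
$$
and $\pi$ is the inclusion on $V_0$ and zero on the other summands.

\medskip
\noindent
\textbf{Step 3.} We write $h$ as a Hessian. Consider first the polynomial ring $\bC[x_1,x_2,x_3]$ and the critical potential $x_1[x_2,x_3]$. Its Hessian is a nonzero tensor of degree $3$, whereas $M\otimes\bar M$ lives in degrees $\ge4$. By Lemma~\ref{lemm:volume}, its volume form is $\kappa\,dx_1\wedge dx_2\wedge dx_3$, with $\kappa\in\bC^\times$. By functoriality, for all $a_1,a_2,a_3\in T(V)$ the potential $a_1[a_2,a_3]$ is critical, and
$$
c(\Hess(a_1[a_2,a_3]))=\kappa\,d\pi(a_1)\wedge d\pi(a_2)\wedge d\pi(a_3).
$$
Every exact $3$-form on $U$ is a sum of such forms. Hence there is a critical potential $W_0$ with $c(\Hess(W_0))=c(h)$.

By Lemma~\ref{lemm:volume} and \eqref{eqn:conormal},
$$
h-\Hess(W_0)=\sum_jDr_j\otimes\overline{Dr_j'},\qquad r_j,r_j'\in I.
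$$
The left side is fixed by $p\otimes\bar q\mapsto q\otimes\bar p$. By \eqref{eqn:product}, the critical potential $W_0+\frac12\sum_jr_jr_j'$ has Hessian $h$. Averaging over $G$, we obtain an invariant critical potential $W$ with $\Hess(W)=h$.

\medskip
\noindent
\textbf{Step 4.} We reduce the degree of $W$ to at most three. Suppose that $W$ has degree $m\ge4$. Represent its leading part by an invariant tensor
$$
W_m=\sum_\alpha p_\alpha q_\alpha\in V^{\otimes2}\otimes V^{\otimes(m-2)},
$$
where $(p_\alpha)$ is a basis of $V^{\otimes2}$. Adjoin variables $y_\alpha$ spanning a copy of $V^{\otimes2}$, and dual variables $y_\alpha^*$, all mapping to zero in $A$. Passing to $W+\sum y_\alpha y_\alpha^*$ is a stabilization. The equivariant automorphism
$$
y_\alpha\mapsto y_\alpha+p_\alpha,\qquad y_\alpha^*\mapsto y_\alpha^*-q_\alpha,
$$
which fixes $V$, transforms this potential into
$$
W-W_m+\sum_\alpha(y_\alpha y_\alpha^*-y_\alpha q_\alpha+p_\alpha y_\alpha^*),
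$$
of degree at most $m-1$. We repeat this, and drop the constant term. The space of variables keeps the form $L\oplus L^*$.

\medskip
\noindent
\textbf{Step 5.} We make $W$ regular. Let $(x_i)$ and $(x_i')$ be dual bases of $L$ and $L^*$. The invariant element $\varpi:=\sum_i[x_i,x_i']$ lies in $I$, since $A$ is commutative. Adjoin invariant variables $s,t,u$, mapping to zero in $A$, and put
$$
W':=W+u^2-ts+t(\varpi+[s,u]).
$$
This is obtained from the stabilization $W+u^2-ts$ by applying the automorphism $s\mapsto s-\varpi$ and adding $t[s,u]$. The last term lies in $I^3$, so it is critical with zero Hessian. Thus $W'$ yields a stabilization of the given presentation.

It remains to check that $W'$ is regular. Rename $(s,u)$ as one more pair $(x_i,x_i')$, and include its commutator in $\varpi$. Let $N$ be the total number of the variables $x_i,x_i'$. The cubic part of $W'$ is $t\varpi+W_3$, where $W_3$ does not involve $t$. Its Jacobi algebra $E$ has relations
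$$
\varpi=0,\qquad[t,x_i]=-\partial_{x_i'}W_3,\qquad[t,x_i']=\partial_{x_i}W_3.
$$
The right sides define a derivation of the free algebra on the $x_i,x_i'$, which kills $\varpi$ by \eqref{eqn:necklace}. So $E$ is an Ore extension of
$$
\Pi:=\bC\langle x_i,x_i'\rangle/(\varpi),
$$
of the kind studied in \cite{BPi,HVZ}. In particular, $E=\bigoplus_jt^j\Pi$. The leading word $x_1x_1'$ of $\varpi$ does not overlap with itself, so $\Pi$ has Hilbert series $(1-N\tau+\tau^2)^{-1}$. Hence the Hilbert series of $E$ is the inverse of
$$
(1-\tau)(1-N\tau+\tau^2)=1-(N+1)\tau+(N+1)\tau^2-\tau^3.
$$

The complex \eqref{eqn:koszul} is exact at its last three nonzero terms, because the derivatives of the potential are defining relations for $E$. It is exact at $E(-3)$, because left multiplication by $t$ is injective. By the formula above, its Euler characteristic vanishes in every degree. Hence it is exact at the one remaining term.
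\end{proof}

\begin{proof}[Proof of parts (1) and (2) of the main theorem]
Part (1) follows from Proposition~\ref{prop:local} and Theorem~\ref{theo:real}. Applied to an exact presentation, Theorem~\ref{theo:real} produces an open subset. Conversely, suppose that $U$ is an open subset of $\bP$. By \eqref{eqn:hess}, the presentation $(P_V,d_\pi,\Hess(W))$ is exact, and $P_V$ becomes free on any chart contained in $U$.
\end{proof}

\section{Threefolds}
\label{sect:three}

\subsection*{Ruled threefolds}

We use Serre's construction of rank two bundles, applied to the diagonal of a surface as in \cite{PSP}, and keep track of the involution.

Let $U_0$ be a chart of a $G$-surface. Let $\Gamma\subset U_0\times U_0$ be smooth, closed, of pure codimension two, and stable under $G\times\langle\sigma\rangle$. Assume that the determinant of its normal bundle has a $G$-invariant generator on which $\sigma$ acts by $\varepsilon=\pm1$. This generator is a class in $\Ext^1(I_\Gamma,\cO)$. It defines a $G\times\langle\sigma\rangle$-equivariant extension
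$$
0\to\cO\otimes\varepsilon\to Q_\Gamma\to I_\Gamma\to0,
$$
with $Q_\Gamma$ locally free, and
\begin{equation}
\label{eqn:serre}
\det(Q_\Gamma)\simeq\cO\otimes\varepsilon,\qquad[Q_\Gamma]=2-[\cO_\Gamma]\in\rK_0^G(U_0\times U_0).
\end{equation}

For any $G\times\langle\sigma\rangle$-equivariant projective module $Q$, we identify $\bar Q$ with $Q$ by $\bar q\mapsto\sigma(q)$. A $G$-invariant tensor in $\wedge^2(Q)$ is then hermitian if and only if $\sigma$ acts on it by $-1$. In particular, $Q_\Gamma$ carries a unimodular hermitian tensor when $\varepsilon=-1$.

\begin{theo}
\label{theo:ruled}
Let $S$ be a smooth projective $G$-surface, and $G_2\subseteq G$ a Sylow $2$-subgroup. Assume that $G_2$ is trivial, or that $S$ is $G_2$-linearizable. Then $S\times\bP^1$, with trivial action on $\bP^1$, has a hermitian decomposition of the diagonal.
\end{theo}

\begin{proof}
Let $U_0$ be a sufficiently small chart of $S$, with diagonal $\Delta_0$, and put $\delta:=[\cO_{\Delta_0}]$. The involution acts by $-1$ on the normal bundle of $\Delta_0$, hence trivially on its determinant. We obtain $Q:=Q_{\Delta_0}$, with $\varepsilon=1$.

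Consider the chart $U=U_0\times\bA^1$, with coordinate $y$ on $\bA^1$. Pull $Q$ back to $U\times U$, and put
$$
P:=Q\oplus A^ee,\qquad\sigma(e)=-e,\qquad d(e):=y\otimes1-1\otimes y,
$$
with $d|_Q$ the map to $I_{\Delta_0}$. Then $d$ is a regular $\sigma$-equivariant cosection cutting out $\Delta$, and $\det(P)$ has a generator on which $\sigma$ acts by $-1$. Contracting this generator with $d$ gives a hermitian tensor $h\in\wedge^2(P)$. The complex $C(P,d,h)$ is the Koszul complex of $d$, so the presentation is exact.

We have $[P]=3-\delta$, and it remains to make $P$ stably free. Let
$$
\cH\subseteq\rK_0^G(U_0\times U_0)/\bZ
$$
be the set of classes of projective modules with a unimodular hermitian tensor. This is a subgroup: if $H$ carries such a tensor and $H\oplus H'$ is free, then $H\oplus(H'\oplus H'^\vee)$ has class $-[H]$. It suffices to show that $\delta\in\cH$.

Since $Q^\vee\simeq Q$, the hyperbolic tensor on $Q\oplus Q^\vee$ gives $2\delta\in\cH$. Induction from $G_2$ to $G$ preserves unimodular hermitian tensors. As $U_0$ is a chart, it also preserves free modules, and it takes the restriction of $\delta$ to the odd multiple $[G:G_2]\,\delta$. We may therefore assume that $G=G_2$.

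If $S$ is linearizable, restrict Beilinson's resolution of the diagonal of $\bP^2$ to a small chart. Its terms become free, so $\delta=0$.

If $G$ is trivial, choose functions $x_1,x_2,w$ such that, after shrinking $U_0$, the map $(x_1,x_2)$ is \'etale and the map $(x_1,x_2,w)$ is injective. The complete intersection
$$
U_0\times_{\bA^2}U_0=\Delta_0\sqcup\Gamma
$$
has class zero, so $[\cO_\Gamma]=-\delta$. Its two anti-invariant equations give a $\sigma$-invariant generator of the determinant of the normal bundle of $\Gamma$. Multiply this generator by $w\otimes1-1\otimes w$, which is an anti-invariant unit on $\Gamma$. We obtain $Q_\Gamma$ with $\varepsilon=-1$. By \eqref{eqn:serre}, its class is $2+\delta$, so $\delta\in\cH$.
\end{proof}

\begin{exam}
For trivial $G$, the surface $S$ is arbitrary. If $S$ is not rational, we obtain an open subset of a noncommutative projective three-space whose smooth projective models are not rationally connected. This applies to K3 surfaces, as well as to Barlow surfaces, which have no holomorphic forms of positive degree.
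\end{exam}

\begin{exam}
Let $G=\bZ/3$ act on the Fermat cubic surface $S$ by scaling one coordinate. It fixes an elliptic curve, so $\rH^1(G,\operatorname{Pic}(S))\neq0$ by \cite{BPr}, and the action is not stably linearizable. Nevertheless, Theorem~\ref{theo:ruled} applies.

It also applies to the special quartic Del Pezzo surface with $G=\bZ/3\rtimes\bZ/4$, and to the conic bundles with binary dihedral group of order $20$, considered in \cite[Section 4]{BBT}. There $G_2=\bZ/4$, and $\rH^1(H,\operatorname{Pic}(S))=0$ for all $H\subseteq G$. By \cite{BPr}, no nontrivial element fixes a curve of positive genus, and cyclic groups with this property are linearizable \cite{Bl}.
\end{exam}

\subsection*{Threefolds with even canonical class}

Let $\Gamma_U\subset U\times X$ be the graph of the inclusion of a chart. We say that $X$ has an {\em equivariant decomposition of the diagonal in $\rK$-theory} if, for some chart, the class $[\cO_{\Gamma_U}]$ lies in the image of
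$$
\rK_0^G(X)\to\rK_0^G(U\times X).
$$
This holds if $X$ has a full $G$-linearized exceptional sequence, since the class of the diagonal is then a sum of exterior products. For trivial $G$, it also follows from a decomposition of the diagonal in the Chow group.

\begin{theo}
\label{theo:spin}
Let $X$ be a smooth projective $G$-threefold with an equivariant decomposition of the diagonal in $\rK$-theory. Assume that $\omega_X\simeq\theta^{\otimes2}$ as $G$-linearized line bundles. Then $X$ has a hermitian decomposition of the diagonal.
\end{theo}

\begin{proof}
\textbf{Step 1.} We resolve the graph. Let $\cS$ be the full subcategory of the equivariant derived category of $U\times X$ formed by the objects isomorphic to bounded complexes with terms $\cO_U\boxtimes F$, where $F$ is a $G$-linearized vector bundle on $X$.

This subcategory is closed under cones. Indeed, let $L$ be ample and $G$-linearized. Tensor the source of a morphism with the Koszul resolution of $\cO_X$ with terms $\wedge^j\rH^0(X,L^m)\otimes L^{-jm}$, $j\ge1$. For $m\gg0$, there are no higher $\Ext$ groups from the new terms to those of the target, so the morphism is represented by a map of complexes.

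Moreover, $\cS$ is dense, since every equivariant sheaf is a direct summand of a truncated resolution by such terms. By Thomason's theorem \cite{Th}, membership in a dense triangulated subcategory is detected in $\rK_0$. Hence $\cO_{\Gamma_U}$ is isomorphic to a bounded complex $\cF$ with terms $\cO_U\boxtimes F^i$.

\medskip
\noindent
\textbf{Step 2.} We construct a self-dual complex of free modules. Let $\cF_1,\cF_2$ be the two pullbacks of $\cF$ to $U\times U\times X$. The two graphs meet transversally along $\Delta$. Hence the derived direct image of
$$
\mathcal{H}om(\cF_2,\cF_1)\otimes\theta
$$
on $U\times U$ is a line bundle on $\Delta$, placed in degree $3$. After shrinking $U$, it is $A[-3]$.

Put $\cE:=\bigoplus_{i,j}\mathcal{H}om(F^i,F^j)\otimes\theta$. The direct image is computed by the Dolbeault complex of $\cE$, tensored with $A^e$, with differential $\bar\partial+b$. Here $b$ is induced by the differentials of $\cF_1$ and $\cF_2$. The sesquilinear pairing
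$$
\langle\phi,\psi\rangle:=\int_X\operatorname{str}(\phi\wedge\sigma(\psi))\in A^e
$$
pairs total degrees $i$ and $3-i$, and is graded symmetric up to $\sigma$. Both $\bar\partial$ and $b$ are graded skew-adjoint, by Stokes' theorem and the vanishing of the supertrace on commutators.

Choose a $G$-invariant K\"ahler metric and $G$-invariant metrics on the $F^i$, and give $\theta$ the induced metric. Then the harmonic projector and the Hodge homotopy are graded self-adjoint for this pairing, as in the construction of cyclic $A_\infty$-structures in \cite{Po}. The homological perturbation lemma transfers the differential to the graded free module
$$
N:=\rH^*(X,\cE)\otimes A^e.
$$
The perturbation series is finite, since $b$ raises $j-i$. Each of its terms is graded skew-adjoint, hence so is the transferred differential $d_N$.

By Serre duality, $N^{3-i}\simeq(N^i)^\vee$. For $\phi,\psi\in N^1$, we have
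$$
\langle d_N\phi,\psi\rangle=\langle\phi,d_N\psi\rangle=\sigma\langle d_N\psi,\phi\rangle.
$$
Thus the middle differential $N^1\to N^2$ is a hermitian tensor $h$.

\medskip
\noindent
\textbf{Step 3.} We shorten the complex. Its only cohomology is $A$, in degree $3$. Hence $K:=\ker(N^3\to N^4)$ is a stably free direct summand of $N^3$, and
$$
K^\vee\lra(N^2)^\vee\stackrel{h}{\lra}N^2\lra K
$$
is a self-dual resolution of $A$.

Add the identity map of $A^e$ to the two terms on the right, and its dual to the two terms on the left. As in \eqref{eqn:schanuel}, we may assume that the augmentation $K\oplus A^e\to A$ vanishes on $K$ and is the multiplication on $A^e$. Then $N^2\oplus A^e$ surjects onto $K\oplus J$. Since $K$ is projective, we can write $N^2\oplus A^e=K\oplus P$, in such a way that the differential is the sum of the identity of $K$ and a surjection $d\colon P\to J$.

The image of $h$ lies in $P$. As $h$ is hermitian, $h\in P\otimes\bar P$. The resolution is therefore the direct sum of $C(P,d,h)$ and contractible complexes, and $P$ is stably free.
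\end{proof}

Theorems~\ref{theo:ruled} and~\ref{theo:spin} give part (3) of the main theorem.

\begin{exam}
Let $X$ be the quintic Del Pezzo threefold, with $G=\fA_5$. It has a full $G$-linearized exceptional sequence \cite[Section 5]{BBT}. Since $G$ has no nontrivial characters, the isomorphism $\omega_X\simeq\cO(-1)^{\otimes2}$ is equivariant. Thus $X$ is $G$-birational to an open subset of a noncommutative projective three-space with a linear action. On the other hand, $X$ is $G$-birationally rigid \cite{CS}.
\end{exam}

\begin{exam}
By \cite{Vo}, there exist smooth cubic threefolds with a decomposition of the diagonal in the Chow group. They are irrational \cite{CG}, and thus not ruled. By Theorem~\ref{theo:spin}, each of them is birational to an open subset of a noncommutative projective three-space.
\end{exam}

\end{document}
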